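\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the simple perversity of generic character sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lusztig and Chen that generic character sheaves on a reductive group over a local ring of length two are simple perverse in very good characteristic. We observe that the pull-back of such a complex along a multiplication map is, by base change alone, the Fourier transform of the rank one local system used to define it. We then show that the same argument works at every even level, in equal and in mixed characteristic.
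\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mathcal{O}$ be a complete discrete valuation ring with uniformiser $\pi$ and residue field $\mathbb{F}_q$ of characteristic $p$. A reductive group over $\mathcal{O}/\pi^r$ determines an algebraic group $G$ over $\overline{\mathbb{F}}_q$, which is no longer reductive when $r\geq2$. Lusztig \cite{Lus06} predicted, for $\mathcal{O}=\mathbb{F}_q[[\pi]]$, that the generic part of the theory of character sheaves survives on $G$. For any $\mathcal{O}$ and any even $r$, Chen \cite{Che16} attached to a character $\theta$ of a maximal torus a complex $K^{\theta}$ on $G$, modelled on a representation of G\'erardin \cite{Ger75}. His main theorem \cite[Theorem~5.3]{Che16} says that $K^{\theta}[\dim G]$ is a simple perverse sheaf if $r=2$, $p$ is very good, and $\theta$ is geometrically generic. In this paper we give a simpler proof of this theorem.

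\vspace{2mm} Two methods are available for results of this kind. The first is due to Lusztig \cite{Lus17}, who treated $r=2$ and $r=4$ for function fields, and it is the one followed in \cite{Che16}. One makes $G$ into a vector bundle over its reductive quotient, computes the Fourier--Deligne transform of $K^{\theta}$ by eliminating variables, and then studies the support of the result. The second is due to Bezrukavnikov and Chan \cite{BC24}, who proved Lusztig's conjecture at all levels. It was adapted by Ivanov, Nie, and Yu \cite{INY25} to a class of inductions that includes the one defining $K^{\theta}$. This method gives much more, namely a $t$-exact equivalence of equivariant derived categories, and it is much longer: in \cite{BC24} it goes through a geometric Mackey formula and the Harish-Chandra transform.

\vspace{2mm} We keep Lusztig's idea of combining the Fourier transform with a closed orbit, but we avoid computing the transform of $K^{\theta}$. The reason is visible on characters. G\'erardin's character $\chi$ is induced from a linear character $\widetilde{\theta}$ of a subgroup $H^F$ containing all elements $1+\pi X$, and $\widetilde{\theta}(1+\pi X)=\psi(\lambda(X))$ for a linear form $\lambda$ on the Lie algebra $\fg$. Therefore
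\begin{equation*}
\chi\big(g\cdot(1+\pi X)\big)=\sum_{x\in G^F/H^F,\ g^x\in H}\widetilde{\theta}(g^x)\,\psi(\langle{}^x\lambda,X\rangle).
\end{equation*}
As a function of $X$, the right hand side is already a Fourier expansion, and the frequencies ${}^x\lambda$ are pairwise distinct. Our proof is this formula, written for sheaves on $G\times\fg$.

\vspace{2mm} Sections~\ref{sec:abelian} and~\ref{sec:generic} contain definitions and standard facts. The proof is in Section~\ref{sec:main} (see Theorem~\ref{thm:main}). In Section~\ref{sec:even}, which is not needed for $r=2$, we carry the proof over to all even levels. In Section~\ref{sec:remarks} we compare it with the earlier arguments.

\vspace{2mm} Conventions: Varieties are over $k=\overline{\mathbb{F}}_q$, and $\ell\neq p$ is a prime. We put $\mathcal{D}(S)=D^b_c(S,\Ql)$, with its perverse $t$-structure $(\mathcal{D}^{\leq0},\mathcal{D}^{\geq0})$, and we omit Tate twists. The conjugation, adjoint, and coadjoint actions of $x$ are written $y\mapsto{}^xy$, and those of $x^{-1}$ are written $y\mapsto y^x$. The projection of a product onto a factor $S$ is $\pr_S$.

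\section{Character sheaves on abelian groups}\label{sec:abelian}

Let $A$ be a connected commutative algebraic group defined over $\mathbb{F}_q$, with Frobenius $F$. For a character $\chi\colon A^F\rightarrow\Ql^{\times}$, let $E^{\chi}$ be the $\chi$-part of the direct image of $\Ql$ under the Lang map of $A$. It is a local system of rank one, with the following properties (see \cite[Sommes trig., \S1]{Del77}).
\begin{itemize}
\item[(L1)] If $f_1,f_2\colon S\rightarrow A$ are morphisms of varieties, then $(f_1\cdot f_2)^*E^{\chi}\cong f_1^*E^{\chi}\otimes f_2^*E^{\chi}$.
\item[(L2)] If $f\colon A'\rightarrow A$ is a homomorphism of such groups commuting with $F$, then $f^*E^{\chi}\cong E^{\chi\circ f}$.
\end{itemize}

Fix a non-trivial additive character $\psi$ of $\mathbb{F}_q$, so that $E^{\psi}$ is an Artin--Schreier sheaf on $k$. Let $S$ be a variety, let $V$ be a vector space of dimension $d$, and let $h\colon S\times V^*\times V\rightarrow k$ be the pairing $(s,\xi,X)\mapsto\langle\xi,X\rangle$. The \emph{Fourier--Deligne transform} is
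\begin{equation}\label{eq:FT}
\FT\colon\mathcal{D}(S\times V^*)\longrightarrow\mathcal{D}(S\times V),\qquad M\mapsto R(\pr_{S\times V})_!\big(\pr_{S\times V^*}^*M\otimes h^*E^{\psi}\big)[d].
\end{equation}

\begin{prop}\label{prop:Laumon}
The functor $\FT$ is a $t$-exact equivalence. In particular, it preserves simple perverse sheaves.
\end{prop}
\begin{proof}
See \cite[1.2.2 and 1.3.2]{Lau87}; a proof is also included below, in Proposition~\ref{prop:FTR}.
\end{proof}

\section{Generic character sheaves}\label{sec:generic}

We recall the construction of \cite{Che16}. Let $r=2l$ be a positive even integer. Let $\mathbf{G}$ be the base change to $\mathcal{O}^{\mathrm{ur}}/\pi^r$ of a reductive group scheme over $\mathcal{O}/\pi^r$ with connected fibres. The Greenberg functor turns $\mathbf{G}(\mathcal{O}^{\mathrm{ur}}/\pi^r)$ into a connected algebraic group $G$ with a Frobenius $F$. Write $G^i$ for the kernel of reduction modulo $\pi^i$ and $G_i=G/G^i$, and likewise for subgroups; thus $G_1$ is a connected reductive group over $k$.

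\vspace{2mm} Let $T\subseteq G$ be an $F$-stable subgroup coming from a maximal torus of $\mathbf{G}$, and let $U$ and $U^-$ come from the unipotent radicals of two opposite Borel subgroups containing that torus. For a root $\alpha$, let $T^{\alpha}\subseteq T$ come from the subtorus which is the image of $\check{\alpha}$. Put $U^{\pm}=(U^-)^lU^l$ and
\begin{equation*}
H:=TG^l=T\ltimes U^{\pm},
\end{equation*}
so that $\pr_T\colon H\rightarrow T$ is a homomorphism. Consider
\begin{equation*}
T\overset{b}{\longleftarrow}Z:=\{(g,xH)\in G\times G/H\mid g^x\in H\}\overset{a}{\longrightarrow}G,
\end{equation*}
where $a(g,xH)=g$ and $b(g,xH)=\pr_T(g^x)$. The variety $Z$ is closed in $G\times G/H$. It is smooth and connected of dimension $\dim G$, because its pull-back along the $H$-torsor $G\rightarrow G/H$ is isomorphic to $H\times G$ by $(g,x)\mapsto(g^x,x)$.

\begin{defi}\label{def:regular}
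For a character $\theta$ of $T^F$, put $K^{\theta}:=Ra_!b^*E^{\theta}\in\mathcal{D}(G)$. Choose $m>0$ such that all the groups $(T^{\alpha})^{r-1}$ are $F^m$-stable. One calls $\theta$ \emph{regular} if each of these groups contains an $F^m$-fixed element $t$ with $\theta(tF(t)\cdots F^{m-1}(t))\neq1$.
\end{defi}

The \emph{geometrically generic} characters of \cite[Definitions~2.1 and~5.1]{Che16} are by definition regular characters subject to further conditions. We shall only use regularity.

\vspace{2mm} The prime $p$ is \emph{very good} for $G_1$ if it is good for the root system and does not divide $n+1$ for any component of type $A_n$. Such a prime is not a torsion prime for $G_1$, and it does not divide the determinant of the Cartan matrix. This has three standard consequences.
\begin{itemize}
\item[(G1)] For each root $\alpha$ the vector $d\check{\alpha}(1)$ is non-zero. Hence $\Lie(T_1^{\alpha})$ is spanned by $[X_{\alpha},X_{-\alpha}]$, where $X_{\pm\alpha}$ are root vectors.
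\item[(G2)] There is a non-degenerate $G_1$-invariant bilinear form $(-,-)$ on $\Lie(G_1)$; see \cite[2.5.12]{Let05}.
\item[(G3)] Every $Y\in\Lie(T_1)$ has a connected centraliser in $G_1$; see \cite[3.14]{Ste75}.
\end{itemize}
Also, in any characteristic, the adjoint orbit of $Y\in\Lie(T_1)$ is closed \cite[9.2]{Bor91}.

\section{Simple perversity}\label{sec:main}

\begin{thm}\label{thm:main}
Let $r=2$ and let $p$ be very good for $G_1$. If $\theta$ is regular, and in particular if $\theta$ is geometrically generic, then $K^{\theta}[\dim G]$ is a simple perverse sheaf on $G$.
\end{thm}

We first attach a linear form to $\theta$. Let $\fg=\ft\oplus\bigoplus_{\alpha}\fg_{\alpha}$ be the Lie algebra of $G_1$, let $d=\dim\fg$, and let
\begin{equation*}
e\colon\fg\longrightarrow G^1,\qquad X\mapsto1+\pi X
\end{equation*}
be the canonical map. It is a bijective homomorphism of algebraic groups, commuting with $F$ and with the action of $G$. It takes $\ft$, $\Lie(T_1^{\alpha})$, and $\bigoplus_{\alpha}\fg_{\alpha}$ onto $T^1$, $(T^{\alpha})^1$, and $U^{\pm}$, respectively. (It may be inseparable, cf.\ \cite[\S2]{SV19}; this will not matter.)

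\vspace{2mm} On $\ft^F$ we have $\theta\circ e=\psi\circ\lambda$ for a unique $\mathbb{F}_q$-linear form $\lambda$. Extend $\lambda$ linearly to $\ft$, and by zero on each $\fg_{\alpha}$. Then $\lambda\in\fg^*$ is fixed by $H$, and (L2) gives
\begin{equation}\label{eq:lambda}
(e|_{\ft})^*E^{\theta}\cong(\lambda|_{\ft})^*E^{\psi}.
\end{equation}
The next lemma is the familiar translation of regularity into Lie theory.

\begin{lemm}\label{lem:orbit}
The morphism $G/H\rightarrow\fg^*$, $xH\mapsto{}^x\lambda$, is finite and injective.
\end{lemm}
\begin{proof}
If $t=e(X)\in(T^{\alpha})^1$ is as in Definition~\ref{def:regular}, then $\psi\big(\sum_{i=0}^{m-1}F^i(\lambda(X))\big)\neq1$, so $\lambda(X)\neq0$. Thus $\lambda([X_{\alpha},X_{-\alpha}])\neq0$ for every $\alpha$, by (G1).

Write $\lambda=(Y,-)$ by (G2). Then $Y$ is fixed by $T_1$, so it lies in $\ft$, and $\lambda([X_{\alpha},X_{-\alpha}])=d\alpha(Y)\,(X_{\alpha},X_{-\alpha})$ shows that $\ker(\mathrm{ad}\,Y)=\ft$. By (G3) the centraliser of $Y$ in $G_1$ is $T_1$. So our morphism is a bijection onto a closed orbit. It is finite over some dense open subset of this orbit, hence over the whole orbit by $G$-equivariance.
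\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the morphisms
\begin{equation*}
j\colon Z\rightarrow G\times\fg^*,\quad(g,xH)\mapsto(g,{}^x\lambda),\qquad\text{and}\qquad\mu\colon G\times\fg\rightarrow G,\quad(g,X)\mapsto g\,e(X).
\end{equation*}
We claim that
\begin{equation}\label{eq:key}
\mu^*K^{\theta}[d]\cong\FT(Rj_!b^*E^{\theta}).
\end{equation}
As $e(\fg)$ is normal in $G$ and contained in $H$, the formula $\mu_Z(g,xH,X)=(g\,e(X),xH)$ defines a cartesian square
\begin{equation*}
\begin{tikzcd}
Z\times\fg \arrow{r}{\mu_Z}\arrow{d}[swap]{a\times\id} & Z\arrow{d}{a}\\
G\times\fg \arrow{r}{\mu} & G.
\end{tikzcd}
\end{equation*}
Let $\tau\colon Z\times\fg\rightarrow\ft$ send $(g,xH,X)$ to the $\ft$-component of $X^x$, which does not depend on the representative $x$. Since $\pr_T$ is a homomorphism, $b\circ\mu_Z=(b\circ\pr_Z)\cdot(e\circ\tau)$. So base change, (L1), and \eqref{eq:lambda} give
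\begin{equation*}
\mu^*K^{\theta}\cong R(a\times\id)_!\big(\pr_Z^*b^*E^{\theta}\otimes(\lambda\circ\tau)^*E^{\psi}\big).
\end{equation*}
Now $\lambda(\tau(g,xH,X))=\langle{}^x\lambda,X\rangle$, that is, $\lambda\circ\tau=h\circ(j\times\id)$; also $a\times\id=\pr_{G\times\fg}\circ(j\times\id)$. By base change and the projection formula for $j\times\id$, the right hand side is therefore $\FT(Rj_!b^*E^{\theta})[-d]$. This proves \eqref{eq:key}.

\vspace{2mm} The complex $b^*E^{\theta}[\dim G]$ is simple perverse, because $b^*E^{\theta}$ is a rank one local system on a smooth connected variety of dimension $\dim G$. By Lemma~\ref{lem:orbit}, $j$ is finite and injective, hence a universal homeomorphism onto a closed subvariety. So $Rj_!$ preserves simple perverse sheaves, as does $\FT$, and by \eqref{eq:key} the complex $\mu^*K^{\theta}[\dim G+d]$ is simple perverse.

\vspace{2mm} Finally, $\mu$ is the projection $\pr_G$ composed with the automorphism $(g,X)\mapsto(g\,e(X),X)$ of $G\times\fg$. Hence $\mu^*[d]$ is $t$-exact and kills no non-zero object. It follows that $K^{\theta}[\dim G]$ is perverse and simple.
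\end{proof}

\section{Higher even levels}\label{sec:even}

\begin{thm}\label{thm:even}
Theorem~\ref{thm:main} holds for every even $r=2l>0$.
\end{thm}

We only have to replace the field $k$ by the ring $\Lambda=\mathcal{O}^{\mathrm{ur}}/\pi^l$. With its Greenberg structure, $\Lambda$ is a ring variety defined over $\mathbb{F}_q$, with underlying variety $\mathbb{A}^l$. In this section $\psi$ is an additive character of $\Lambda^F=\mathcal{O}/\pi^l$ which is non-trivial on $\pi^{l-1}\Lambda^F$. We need one more property of the sheaves $E^{\chi}$ (see \cite[Sommes trig., 1.7 and 2.7]{Del77}).
\begin{itemize}
\item[(L3)] If $N_m\colon A^{F^m}\rightarrow A^F$ is the norm map, then $E^{\chi}\cong E^{\chi\circ N_m}$, the latter being formed with respect to $F^m$. If $\chi\neq1$, then $R\Gamma_c(A,E^{\chi})=0$.
\end{itemize}

The following is a case of the Fourier transform on commutative unipotent groups \cite{Sai96}. We include the standard argument, by inversion and Artin's theorem.

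\begin{prop}\label{prop:FTR}
Let $V=\Lambda^n$, $V^*=\mathrm{Hom}_{\Lambda}(V,\Lambda)$, and $d=nl$, and let $h$ be the $\Lambda$-valued pairing. Then \eqref{eq:FT} is a $t$-exact equivalence.
\end{prop}
\begin{proof}
Let $C\in\mathcal{D}(V^*)$ be the direct image with compact support of $\langle-,-\rangle^*E^{\psi}$ under $V^*\times V\rightarrow V^*$. Its stalk at $\xi$ is $R\Gamma_c(V,\xi^*E^{\psi})$, which is $\Ql[-2d]$ for $\xi=0$. For $\xi\neq0$, choose $m$ such that $\xi$ commutes with $F^m$. The non-zero ideal $\xi(V^{F^m})$ contains $\pi^{l-1}\Lambda^{F^m}$, which the trace $N_m$ maps onto $\pi^{l-1}\Lambda^F$. So $\psi\circ N_m\circ\xi\neq1$, and the stalk vanishes by (L2) and (L3).

Define $\FT'$ in the opposite direction, using $-h$. By base change, the projection formula, and (L1), $\FT'\circ\FT$ is the integral transform over $S$ whose kernel is the pull-back of $C[2d]$ along $(s,\xi,\xi')\mapsto\xi-\xi'$. This kernel is the constant sheaf on the diagonal, so $\FT'\circ\FT\cong\id$. By symmetry $\FT\circ\FT'\cong\id$.

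The projections in \eqref{eq:FT} are affine, and smooth of relative dimension $d$. For such a morphism $f$ the functor $f^*[d]$ is $t$-exact, and $Rf_!$ preserves $\mathcal{D}^{\geq0}$ by Artin's theorem \cite[4.1.2]{BBD82}. Hence $\FT$ and its inverse both preserve $\mathcal{D}^{\geq0}$. They then also preserve $\mathcal{D}^{\leq0}$, which is the left orthogonal of $\mathcal{D}^{\geq1}$.
\end{proof}

Now let $\fg=\Lie(\mathbf{G})\otimes\Lambda=\ft\oplus\bigoplus_{\alpha}\fg_{\alpha}$, let $\fg^*$ be its $\Lambda$-dual, and let $e\colon\fg\rightarrow G^l$ be $X\mapsto1+\pi^lX$. As before, $e$ is a bijective homomorphism commuting with $F$ and $G$, and it takes $\ft$ onto $T^l$ and $\bigoplus_{\alpha}\fg_{\alpha}$ onto $U^{\pm}$. By Lang's theorem the free module $\ft$ has an $F$-fixed basis. By the choice of $\psi$, we therefore have $\theta\circ e=\psi\circ\lambda$ on $\ft^F$ for a unique $\Lambda^F$-linear form $\lambda$. We extend it to $\fg$ as before. Then $\lambda$ is fixed by $H$, and \eqref{eq:lambda} holds by (L2).

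\begin{lemm}\label{lem:orbitR}
The morphism $G/H\rightarrow\fg^*$, $xH\mapsto{}^x\lambda$, is finite and injective.
\end{lemm}
\begin{proof}
It is enough to show that $\lambda$ has stabiliser $H$ and a closed orbit. Let $\bar{\lambda}\in\Lie(G_1)^*$ be the reduction of $\lambda$. The element $t$ of Definition~\ref{def:regular} is $e(\pi^{l-1}X)$ for some $X\in\ft$ with reduction in $\Lie(T_1^{\alpha})$, and regularity forces $\pi^{l-1}\lambda(X)\neq0$. Thus $\bar{\lambda}([X_{\alpha},X_{-\alpha}])\neq0$ for all $\alpha$, and the proof of Lemma~\ref{lem:orbit} shows that the stabiliser of $\bar{\lambda}$ in $G$ is $TG^1$.

Suppose that $x\in G^i$ fixes $\lambda$, where $1\leq i<l$, and write $x\equiv1+\pi^iY$ modulo $G^{i+1}$, with $Y\in\Lie(G_1)$. Since ${}^xX\equiv X+\pi^i[Y,X]$ modulo $\pi^{i+1}$, we get $\bar{\lambda}([Y,X_{-\alpha}])=0$ for every $\alpha$. So all root components of $Y$ vanish, and $x\in TG^{i+1}$. As $T$ fixes $\lambda$, induction on $i$ shows that the stabiliser of $\lambda$ is $TG^l=H$.

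The orbit of $\lambda$ under $P=G^1UT$ is its orbit under the unipotent group $G^1U$, so it is closed in the affine variety $\fg^*$ (Kostant--Rosenlicht, \cite[4.10]{Bor91}). The $G$-orbit is the projection to $\fg^*$ of the closed set $\{(xP,\xi)\mid\xi^x\in P\cdot\lambda\}$, and it is closed because $G/P$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
With the present $\fg$, $e$, and $\lambda$, and with $d$ the dimension of the variety $\fg$, the proof of Theorem~\ref{thm:main} applies word for word. Proposition~\ref{prop:FTR} and Lemma~\ref{lem:orbitR} take the places of Proposition~\ref{prop:Laumon} and Lemma~\ref{lem:orbit}.
\end{proof}

\section{Further remarks on earlier proofs}\label{sec:remarks}

The arguments closest to ours are \cite[1.3--1.5 and 2.1]{Lus17} and the proof of \cite[Theorem~5.3]{Che16}. They also rest on Proposition~\ref{prop:Laumon} and on the properties of regular semisimple orbits behind Lemma~\ref{lem:orbit}. In addition they take three steps. They give $G\rightarrow G_1$ a vector bundle structure, which for general $\mathcal{O}$ involves a choice of trivialisations. They push forward along an auxiliary vector bundle, and use the vanishing lemma \cite[1.3]{Lus17} to cut down to the locus where the phase is fibrewise constant. Lastly they identify this locus, check its smoothness, and find its dimension. The identity \eqref{eq:key} replaces all three steps: the transform is taken on the product $G\times\fg$, and the local system stays on the original variety $Z$.

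\vspace{2mm} The saving grows with $r$. The case $r=4$ is settled in \cite[2.2--2.5]{Lus17} by a Campbell--Baker--Hausdorff computation, and the same formula underlies Kim's comparison \cite{Kim16} of this induction with induction from a Borel subgroup. Here the proof of \eqref{eq:key} does not depend on $r$. For Theorem~\ref{thm:even} too, our contribution is the proof: under their hypotheses on $p$, Ivanov, Nie, and Yu \cite[Theorem~1.1]{INY25} prove simple perversity in much greater generality.

\vspace{2mm} Decomposing an induced character along an abelian normal subgroup is classical Clifford theory; a geometric theory of this kind for unipotent groups is developed in \cite{BD14}. The Fourier transform along $G^{r-1}$ is used in \cite{BC24} to describe the generic subcategories. The restriction of \eqref{eq:key} to $\{1\}\times\fg$ expresses $e^*K^{\theta}$ as the Fourier transform of a coadjoint orbit, in the spirit of the positive depth Springer hypothesis of \cite{CO25} and \cite{INY25}.

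\begin{thebibliography}{BBD82}

\bibitem[BBD82]{BBD82}
Alexander Beilinson, Joseph Bernstein, and Pierre Deligne.
\newblock Faisceaux pervers.
\newblock {\em Ast\'erisque}, 100:5--171, 1982.

\bibitem[BC24]{BC24}
Roman Bezrukavnikov and Charlotte Chan.
\newblock Generic character sheaves on parahoric subgroups.
\newblock arXiv:2401.07189, 2024.

\bibitem[BD14]{BD14}
Mitya Boyarchenko and Vladimir Drinfeld.
\newblock Character sheaves on unipotent groups in positive characteristic: foundations.
\newblock {\em Selecta Math. (N.S.)}, 20:125--235, 2014.

\bibitem[Bor91]{Bor91}
Armand Borel.
\newblock {\em Linear algebraic groups}.
\newblock Springer-Verlag, second edition, 1991.

\bibitem[Che16]{Che16}
Zhe Chen.
\newblock Generic character sheaves on reductive groups over a finite ring.
\newblock arXiv:1604.02016, 2016.

\bibitem[CO25]{CO25}
Charlotte Chan and Masao Oi.
\newblock Green functions for positive-depth {D}eligne--{L}usztig induction.
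\newblock arXiv:2506.04449, 2025.

\bibitem[Del77]{Del77}
Pierre Deligne.
\newblock {\em Cohomologie \'etale (SGA $4\frac12$)}.
\newblock Lecture Notes in Mathematics 569. Springer-Verlag, 1977.

\bibitem[G\'er75]{Ger75}
Paul G\'erardin.
\newblock {\em Construction de s\'eries discr\`etes $p$-adiques}.
\newblock Lecture Notes in Mathematics 462. Springer-Verlag, 1975.

\bibitem[INY25]{INY25}
Alexander~B. Ivanov, Sian Nie, and Zhihang Yu.
\newblock An alternative construction of character sheaves on parahoric subgroups.
\newblock arXiv:2509.18442, 2025.

\bibitem[Kim16]{Kim16}
Dongkwan Kim.
\newblock A comparison of two complexes.
\newblock arXiv:1603.03845, 2016.

\bibitem[Lau87]{Lau87}
G\'erard Laumon.
\newblock Transformation de {F}ourier, constantes d'\'equations fonctionnelles et conjecture de {W}eil.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 65:131--210, 1987.

\bibitem[Let05]{Let05}
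Emmanuel Letellier.
\newblock {\em Fourier transforms of invariant functions on finite reductive {L}ie algebras}.
\newblock Lecture Notes in Mathematics 1859. Springer-Verlag, 2005.

\bibitem[Lus06]{Lus06}
George Lusztig.
\newblock Character sheaves and generalizations.
\newblock In {\em The unity of mathematics}, Progr. Math. 244, pages 443--455. Birkh\"auser, 2006.

\bibitem[Lus17]{Lus17}
George Lusztig.
\newblock Generic character sheaves on groups over $\mathbf{k}[\epsilon]/(\epsilon^r)$.
\newblock In {\em Categorification and higher representation theory}, Contemp. Math. 683, pages 227--246. Amer. Math. Soc., 2017.

\bibitem[Sai96]{Sai96}
Moussa Saibi.
\newblock Transformation de {F}ourier--{D}eligne sur les groupes unipotents.
\newblock {\em Ann. Inst. Fourier}, 46:1205--1242, 1996.

\bibitem[Ste75]{Ste75}
Robert Steinberg.
\newblock Torsion in reductive groups.
\newblock {\em Adv. Math.}, 15:63--92, 1975.

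\bibitem[SV19]{SV19}
Alexander Stasinski and Andrea Vera-Gajardo.
\newblock Representations of reductive groups over finite local rings of length two.
\newblock {\em J. Algebra}, 525:171--190, 2019.

\end{thebibliography}

\end{document}
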